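# The Complexity of Platform Competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadimitriou, Vodrahalli and Yannakakis model an on-line market as a game in which Designers build platforms for the activities of an Agent, whose life is a Markov chain. For the chains they call flowers, they compute a Designer's best response in polynomial time when the parameters are quantized. They leave the equilibrium problem open, and conjecture that it is $\Sigma_2^p$-complete for pure strategies. We prove this conjecture, and show that mixed equilibria are far harder. With two Designers and one Agent, it is EXP-complete to decide whether a given platform is built with probability at least $0.99$ in every equilibrium, or at most $0.01$ in every equilibrium. The problem therefore has no polynomial-time algorithm, unconditionally. The same instances are hard for Nash, correlated and coarse correlated equilibria. Hardness holds in quantized markets, where best responses are easy. It also holds in markets where no two Designers can build for the same activity. When both restrictions are imposed, a linear program solves the problem in polynomial time. As a consequence of the lower bound, it is EXP-hard to tell whether a merger of two Designers would harm the Agent.

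## 1 Introduction

Economics predicts the behavior of a market by its equilibria. Such a prediction is useful to the extent that someone can compute it: a firm planning a product, a regulator assessing a merger, or the market itself through repeated play. For many classical models, finding an equilibrium is complete for PPAD. This is evidence of difficulty, but it rests on an unproved conjecture, and weaker notions such as correlated equilibrium often remain easy.

Markets for on-line platforms have a different structure from the classical ones. Firms choose which services to build and compete for the time of their users. Papadimitriou, Vodrahalli and Yannakakis [1] introduced a model of these markets and identified a tractable case, in which platforms behave like substitutes. They solved the user's problem and, for quantized parameters, the problem of one firm responding to its rivals. They asked what happens when all firms act strategically, and whether the resulting competition serves the user. We show that even for two firms and one user, no efficient algorithm can answer these questions.

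**Our Model and Results.** We study the *PDP game* of [1] on a flower Markov chain. The Designers simultaneously build platforms, and the Agent adopts those that maximize his long-run reward. Each Designer earns revenue in proportion to the time spent on her platforms. A game is *quantized* if its parameters lie on polynomial-size grids. It is *exclusive* if no two Designers can build at the same state.

The *prediction problem* asks whether a given platform is built in equilibrium, under the promise that all equilibria essentially agree. For two Designers and one Agent we determine its complexity in all four cases (Theorems 1 and 3):

| | quantized | arbitrary parameters |
|---|---|---|
| **exclusive** | polynomial time | EXP-complete |
| **shared states allowed** | EXP-complete | EXP-complete |

The lower left entry is the central result. In that regime, [1] computes an exact best response to any pure strategy in polynomial time. Nevertheless, one bit of information about the equilibria requires time $2^{N^{\Omega(1)}}$ on inputs of length $N$. That bit also determines whether competition is valuable to the Agent (Corollary 1).

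For pure strategies, deciding whether an equilibrium exists is $\Sigma_2^p$-complete (Theorem 2), as conjectured in [1, §7].

The obstacle to proving EXP-hardness is that the two Designers interact through very little. A single Agent reduces their choices to a ratio of two sums, and in a quantized game this ratio has only polynomially many values. We overcome this by letting Designer 2 *mask* Designer 1, by building better platforms at the same states. The Agent's utility then reveals a few facts about what Designer 1 built at the unmasked states. We design these facts so that Designer 2 can test an exponentially large system of linear equations on Designer 1's *mixed* strategy.

**Related Work.** The model, the Agent's greedy algorithm, the best-response algorithm and an example without a pure equilibrium are from [1]. We know of no earlier complexity result for equilibria of this game.

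Computing the value of a zero-sum game is EXP-complete when payoffs are given by an arbitrary circuit [2] or Boolean formula [3]; see also [4, 5]. In those games the payoff function can perform the computation, and best responses to pure strategies are already NP-hard. Hazan and Koren [6] show that best-response oracles do not suffice for solving games quickly, in a black-box model.

Our Lemma 2 is a linear-equation form of Feige and Kilian's theorem that refereed games capture EXP [7]. It uses their idea of following a low-degree computation table along curves, together with Shen's degree reduction [8]. Existence of pure equilibria is known to be $\Sigma_2^p$-complete for integer programming games and knapsack games [9, 10]. The flow formulation in Section 5 follows one used for Colonel Blotto games [11].

**Our Contributions.** We prove that platform competition is unconditionally intractable even where best responses are easy. We identify the combination of restrictions that restores tractability, and we settle the conjecture on pure equilibria.

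## 2 The PDP Game

**Definition 1 (Flower PDP game [1]).** The Agent moves among a rest state $0$ and states $1,\dots,n$. From $0$ he moves to $s$ with probability $p_s$. At $s$ he collects reward $c_s^{\rm life}$ per step, stays with probability $q_s$, and otherwise returns to $0$.

Each Designer has at most one candidate platform per state. Adopting platform $j$ at state $s$ changes the reward to $c_j^{\rm platform}$ and the staying probability to $q_s+y_j<1$, where $y_j>0$. It pays the owner $d_j$ per step spent there.

The Designers simultaneously choose which candidates to build, paying ${\rm cost}_j$ for each. The Agent then adopts at most one built platform per state, maximizing his long-run average reward. A Designer's *profit* is her long-run average revenue minus her costs.

Following [1], put $\lambda_s=p_s/(1-q_s)$, $A=\sum_s\lambda_sc_s^{\rm life}$ and $B=1+\sum_s\lambda_s$. For a platform $j$ at state $s$, put
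$$z_j=\frac{p_s}{1-q_s-y_j}-\lambda_s,\qquad \phi_j=c_j^{\rm platform}+\frac{\lambda_s}{z_j}\big(c_j^{\rm platform}-c_s^{\rm life}\big),\qquad r_j=d_j(\lambda_s+z_j).$$
We call $\phi_j$ the *potential* of $j$. By [1, §3], if the Agent adopts the set $T$, his utility is
$$u(T)=\frac{A+\sum_{j\in T}z_j\phi_j}{D(T)},\qquad\text{where } D(T)=B+\sum_{j\in T}z_j,$$
and each $j\in T$ earns revenue $r_j/D(T)$.

For $n\ge2$, any choice of $B\ge n+1$, $z_j>0$, $\phi_j$ and $r_j\ge 0$ is realized by a flower with $A=0$. Take $p_s=1/n$, $c_s^{\rm life}=0$, $\lambda_1=B-n$ and all other $\lambda_s=1$, and solve for the remaining parameters. Our constructions specify only $B$ and the triples $(z_j,\phi_j,r_j)$, and always have $A=0$.

**Lemma 1.** *Let $u^*$ be the Agent's optimal utility. A set $T$ is optimal if and only if at every state it selects an available option maximizing $z_j(\phi_j-u^*)$, where adopting nothing has value $0$.*

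*Proof.* We have $A-Bu^*+\sum_{j\in T}z_j(\phi_j-u^*)=D(T)(u(T)-u^*)\le0$, with equality exactly for optimal $T$. The left side is maximized state by state. ∎

An indifferent Agent declines a platform, and ties between platforms are broken by index. No ties occur in our lower bounds.

A game is *quantized* if the $z_j$, the $\phi_j$ and the $r_j$ are polynomially bounded integer multiples of three respective units. The best-response algorithm of [1, §6.2] requires this only of $z_j$ and $\phi_j$, so it applies to all our quantized instances.

An *$\epsilon$-coarse correlated equilibrium* ($\epsilon$-CCE) is a distribution over strategy profiles under which no Designer gains more than $\epsilon$ in expectation by switching to a fixed strategy. Every Nash equilibrium and every correlated equilibrium is an $\epsilon$-CCE for all $\epsilon\ge0$.

**Definition 2 (Prediction).** The input is a PDP game, a platform $\star$ and a rational $\epsilon\ge0$. It is promised that either $\star$ is built with probability at least $0.99$ in every $\epsilon$-CCE, or with probability at most $0.01$ in every $\epsilon$-CCE. Decide which holds.

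## 3 Flower Case: Intractability of Mixed Equilibria

**Theorem 1.** *Prediction is EXP-complete for two Designers and one Agent. It remains so for*

1. *quantized games, and for*
2. *exclusive games.*

*The hard instances have $\epsilon>0$, and their costs may be any numbers in $[0,\epsilon]$. They come with a number $U>0$ such that, in every $\epsilon$-CCE, the Agent's expected utility is at least $0.98U$ in the first case of the promise and at most $0.02U$ in the second.*

Thus it is EXP-hard to estimate the probability of $\star$, or the Agent's utility, in even one Nash equilibrium of the algorithm's choice. By the time hierarchy theorem, this requires time $2^{N^{\Omega(1)}}$.

Fix a language $L\in{\rm EXP}$ and an input $w$, and let $L(w)\in\{0,1\}$ be the answer. We turn $w$ into a system of equations, then into a zero-sum game, and finally into a market. Square brackets denote indicators, and "poly" means polynomial in $|w|$.

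### 3.1 From Computations to Linear Equations

**Lemma 2.** *In polynomial time one can compute integers $k,l\ge2$ and $\Gamma\le2^{\rm poly}$, and circuits for a matrix $M:\{0,1\}^k\times\{0,1\}^l\to\{-1,0,1\}$ and a function ${\rm guess}:\{0,1\}^l\to\{0,1\}$, such that:*

- *(a) $M\mu=0$ for some probability vector $\mu$;*
- *(b) every nonnegative vector $\mu$ has total mass at most $\Gamma\|M\mu\|_\infty$ on the columns $j$ with ${\rm guess}(j)\ne L(w)$.*

*Proof.* See Appendix A. ∎

The usual translation of circuits into clauses gives a formula $\Psi$ whose clauses have between one and three literals. Its variables include the row bits $I$, the column bits $J$, and three further variables $m^+,m^-,g$. It has exactly one satisfying assignment for each pair $(i,j)$, and in that assignment
$$m^+=[M_{ij}=1],\qquad m^-=[M_{ij}=-1],\qquad g={\rm guess}(j).$$

### 3.2 Testing the Equations with One Sum

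**Definition 3 (Weight game).** Player 1 picks $X\subseteq E_1$ and Player 2 picks $Y\subseteq E_2$. Elements have positive integer weights $a_e$ (for $e\in E_1$) and $b_e$ (for $e\in E_2$), with $a_e<b_e$ on $E_1\cap E_2$. Let $S=a(E_1)+b(E_2)$ and
$$\sigma=\sigma(X,Y)=a(X\setminus Y)+b(Y).$$
Player 2 pays $h(\sigma)$ to Player 1, for a given function $h:\{0,\dots,S\}\to\{-1,0,1\}$.

The game *encodes $L(w)$ with loss $\Gamma'$* if it has an element $\star\in E_1\setminus E_2$ with $a_\star\ge200(S-a_\star)>0$, and:

- (a) Player 1 has a mixed strategy with expected payoff $0$ against every $Y$;
- (b) for all $\epsilon\ge 0$, every mixed strategy with expected payoff at least $-\epsilon$ against every $Y$ satisfies $\Pr\big([\star\in X]\ne L(w)\big)\le\Gamma'\epsilon$.

**Lemma 3.** *In polynomial time one can compute a weight game with $S\le{\rm poly}$ that encodes $L(w)$ with loss $2^{\rm poly}$. One can also compute a table ${\rm own}(\cdot)$ with $0\le{\rm own}(\sigma)\le\sigma$ such that $a(X\setminus Y)={\rm own}(\sigma(X,Y))$ for all $X,Y$.*

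*Proof.* Let $\Lambda$ be the set of all literals on the variables of $\Psi$, identified with $1,\dots,|\Lambda|$. Let $\Lambda_I$ and $\Lambda_J$ be the literals on $I$ and on $J$. Put $E_1=\Lambda\cup\{\star\}$ and $E_2=\Lambda\cup\{\circ\}$. Player 2's choice determines the set of unmasked literals $Z=\Lambda\setminus Y$, and a sign $\varsigma$, which is $+1$ if $\circ\in Y$ and $-1$ otherwise.

*The payoffs.* We first define the payoffs directly, and then express them through $\sigma$.

- **Audit:** $|Z|\le3$. The payoff is $-1$ if any of the following holds:
  - $Z$ is a clause of $\Psi$ and $X\cap Z=\emptyset$;
  - $Z=\{v,\neg v\}$ for a variable $v$, and $|X\cap Z|\ne1$;
  - $Z=\{g\}$ and $|X\cap Z|\ne[\star\in X]$.
- **Row test:** $Z$ consists of $m^+$, $m^-$ and $k$ literals of $\Lambda_I$. The payoff is $\varsigma$ if $X\cap Z=\{m^+\}$, and $-\varsigma$ if $X\cap Z=\{m^-\}$.
- **Edge test:** $Z$ consists of $k+l+1$ literals of $\Lambda_I\cup\Lambda_J$. The payoff is $\varsigma$ if $X\cap Z$ is a single positive literal of $\Lambda_I$, and $-\varsigma$ if it is a single negative literal of $\Lambda_I$.

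In all other cases the payoff is $0$. The three kinds of $Z$ are disjoint, since $k\ge2$.

*The weights.* Let $K=|\Lambda|^4+200$. Set $b_\circ=K^9$, $a_\star=K^{11}$, and for $e\in\Lambda$,
$$a_e=1+Ke,$$
$$b_e=K^2+K^3e+K^4e^2+K^5e^3+K^6[e\in\Lambda_I]+K^7[e\in\Lambda_J]+K^8[e\in\{m^+,m^-\}].$$
No carries occur when $\sigma$ is written in base $K$.

Digits $0$ and $1$ give the size of $X\cap Z$, and identify it when it is a singleton. Digits $2$ to $8$ give seven sums over $Y\cap\Lambda$, and hence the same sums over $Z$. These show whether $Z$ is a row test or an edge test. If $|Z|\le3$ they identify $Z$, since a set of at most three numbers is determined by its size and its first three power sums. Digits $9$ and $11$ give $\varsigma$ and $[\star\in X]$.

So the payoff is a polynomial-time computable function $h(\sigma)$. Digits $0$, $1$ and $11$ give ${\rm own}(\sigma)$. Also $S-a_\star<K^{10}$, so $\star$ is heavy enough.

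*What the tests measure.* Call $X$ *legal* if it passes every audit. The legal sets are exactly the sets $X_{ij}$, where $X_{ij}$ consists of the true literals of the satisfying assignment for $(i,j)$, together with $\star$ if ${\rm guess}(j)=1$. For a mixed strategy, let $\xi_{ij}$ be the probability of $X_{ij}$.

A row test pays a nonzero amount on $X_{ij}$ only if its $k$ literals in $\Lambda_I$ are exactly those falsified by $i$. Hence the legal sets contribute either $0$ or
$$\varsigma\sum_jM_{ij}\xi_{ij}\tag{1}$$
for a single row $i$. Every row has such a test.

In an edge test, a legal $X$ has $|X\cap Z|=1$ only if $Z$ consists of all $k+l$ false literals on $I\cup J$ and one true literal. Then $Z$ contains both literals of one variable and one literal of each other variable of $I\cup J$. Exactly two legal sets qualify, and they differ in the doubled variable. Hence the legal sets contribute either $0$ or
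$$\varsigma(\xi_{ij}-\xi_{i'j}),\tag{2}$$
where $i$ and $i'$ differ in one bit. Every such triple $(i,i',j)$ has a test.

*Property (a).* Take $\xi_{ij}=2^{-k}\mu_j$, with $\mu$ from Lemma 2(a). No audit fails, and all the quantities (1) and (2) vanish.

*Property (b).* Suppose a strategy guarantees $-\epsilon$. At most $H\le{\rm poly}$ sets $Z$ give an audit that can fail, so $X$ is illegal with probability at most $H\epsilon$. Put $\kappa=(H+1)\epsilon$. Using both signs $\varsigma$, we see that (1) and (2) are at most $\kappa$ in absolute value.

The pairs $\{i,i'\}$ in (2) form a connected graph on the $2^k$ rows. Therefore $|\xi_{ij}-\xi_{i'j}|\le2^k\kappa$ for all $i,i',j$. With $\mu_j=\sum_i\xi_{ij}$ we get $|\mu_j-2^k\xi_{ij}|\le4^k\kappa$, and so
$$|(M\mu)_i|\le2^k\kappa+2^l4^k\kappa\le2^{2k+l+1}\kappa .$$
Lemma 2(b) now gives
$$\Pr\big([\star\in X]\ne L(w)\big)\le\big(1+2^{2k+l+1}\Gamma\big)\kappa.\tag{3}$$
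∎

Large weights can replace shared elements.

**Lemma 4.** *In polynomial time one can compute a weight game with $E_1\cap E_2=\emptyset$ that encodes $L(w)$ with loss $2^{\rm poly}$. Its weights are written in binary, and $h$ is a step function with $O(1)$ jumps.*

*Proof.* See Appendix B. ∎

### 3.3 From Weight Games to Markets

We give Designer $i$ one *data platform* for each element of $E_i$, and call her other platforms *auxiliary*. The data platforms built in a profile determine $X$, $Y$ and $\sigma$.

**Definition 4.** A PDP game *implements* a weight game with step $\eta$, error $\zeta$ and unit $Q$ if the following hold in every profile.

- (I1) The two revenues sum to at most $1$.
- (I2) If Designer 1 builds all her auxiliary platforms, her revenue is at least $\frac12+\eta h(\sigma)-\zeta$. If Designer 2 builds all of hers, her revenue is at least $\frac12-\eta h(\sigma)-\zeta$.
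- (I3) $|u^*-Q\sigma|\le Q$.

**Lemma 5.** *The game of Lemma 3 is implemented by a quantized PDP game, computable in polynomial time, with $\eta=1/(8(S+1))$ and $\zeta=0$.*

*Proof.* Put
$$R=2(S+1),\qquad Q=4R,\qquad C=QS+2R,\qquad B=C^2.$$

*The platforms.* There is a state for each $e\in E_1\cup E_2$. Its data platforms have potential $B$, with $z=Qa_e$ for Designer 1 and $z=Qb_e$ for Designer 2.

There are also $R$ auxiliary states: an *up* state and a *down* state for each level $\tau\in\{0,\dots,S\}$. Let $\theta_\tau=Q\tau-1$. Each state of level $\tau$ has two platforms:

- a *light* platform, with $z=1$ and $\phi=2B-\theta_\tau$;
- a *heavy* platform, with $z=2$ and $\phi=B$.

Designer 1 owns the light platform in up states and the heavy platform in down states. Designer 2 owns the others.

A platform $j$ at state $s$ has $r_j=z_j+\Pi_s$. The *prizes* $\Pi_s\ge0$ are chosen below. They vanish at data states and sum to $B$.

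*The Agent's response.* Every adopted set has utility at most $QS+3R<B$, and every potential is at least $B$. By Lemma 1, the Agent adopts a platform wherever one is built. He prefers Designer 2's platform at a shared data state, since $b_e>a_e$.

The data states thus contribute $BQ\sigma$ to the numerator of $u^*$ and $Q\sigma$ to its denominator. The auxiliary states contribute between $0$ and $3BR$ to the numerator, and between $0$ and $2R$ to the denominator. Hence
$$\theta_\sigma=Q\sigma-1<\frac{BQ\sigma}{B+C}\le u^*\le Q\sigma+3R<\theta_{\sigma+1}.$$
This proves (I3).

At level $\tau$, the value $z(\phi-u^*)$ of the light platform exceeds that of the heavy one by $u^*-\theta_\tau$. So when both are built, the Agent takes the light one if $\sigma\ge\tau$ and the heavy one otherwise.

*The revenues.* Let $N_i$ be the sum of $r_j$ over Designer $i$'s adopted platforms. Since the prizes sum to $B$, we have $N_1+N_2\le D$, with equality if every auxiliary state has a built platform. This proves (I1).

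Suppose that all auxiliary platforms are built. Then $D$ depends only on $\sigma$:
$$D(\sigma)=B+Q\sigma+2(\sigma+1)+4(S-\sigma)\le2B.$$
At each level, each Designer wins one state, and the two winning platforms have the same $z$. Let $\Delta_\tau$ be the up prize minus the down prize at level $\tau$. Then
$$N_1-N_2=Q\,(2\,{\rm own}(\sigma)-\sigma)+\sum_{\tau\le\sigma}\Delta_\tau-\sum_{\tau>\sigma}\Delta_\tau .$$
Define $G(\sigma)=2\eta h(\sigma)D(\sigma)-Q(2\,{\rm own}(\sigma)-\sigma)$, and choose
$$\Delta_0=\frac{G(0)+G(S)}2,\qquad\Delta_\tau=\frac{G(\tau)-G(\tau-1)}2\quad(\tau\ge1).$$
The sums telescope, giving $N_1-N_2=2\eta h(\sigma)D(\sigma)$. The revenues are therefore exactly $\frac12\pm\eta h(\sigma)$.

These differences can be realized by valid prizes, because
$$\sum_\tau|\Delta_\tau|\le(S+1)(4\eta B+QS)\le B.$$
Give the up state the positive part of $\Delta_\tau$ and the down state its negative part. Split the remainder of $B$ equally between the two states of level $0$. All $z_j$ and $\phi_j$ are then polynomially bounded integers, and all $r_j$ are polynomially bounded multiples of $\eta/2$.

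Finally, suppose that Designer 2 omits some auxiliary platforms while Designer 1 builds all of hers. The states concerned go to Designer 1, and all other states have the same winner as before. So $N_1$ does not decrease and $N_2$ does not increase. Designer 1's revenue, which is $N_1/(N_1+N_2)$, therefore does not decrease. The other case is symmetric, and (I2) follows. ∎

**Lemma 6.** *For every rational $0<\eta\le1/(20n(S+1))$, the game of Lemma 4 is implemented by an exclusive PDP game with step $\eta$ and error $6n\eta^2$. The number $n$ of states does not depend on $\eta$, and the game is computable in polynomial time.*

*Proof.* See Appendix B. ∎

*Proof of Theorem 1.* The $\epsilon$-CCEs are the solutions of a linear program of exponential size, so the problem is in EXP.

For hardness, combine Lemmas 3 and 5 for part 1, or Lemmas 4 and 6 for part 2. Put
$$\epsilon=\frac{\eta}{200(n+2)\Gamma'}.$$
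In part 2, take $\eta=2^{-\rm poly}$ small enough that $6n\eta^2\le\epsilon$. In both parts $\zeta\le\epsilon$, and each Designer's total cost is at most $n\epsilon$.

Fix an $\epsilon$-CCE, and let $\rho_1,\rho_2$ be its expected revenues. Designer 1 could build all her auxiliary platforms and draw $X$ independently from the strategy in Definition 3(a). By (I2), this gives expected profit at least $\frac12-(n+1)\epsilon$. Hence $\rho_1\ge\frac12-(n+2)\epsilon$, and by (I1),
$$\rho_2\le\tfrac12+(n+2)\epsilon.$$

Designer 2 could build all her auxiliary platforms together with any fixed $Y$. With $X$ drawn from the equilibrium, (I2) gives
$$\tfrac12-\eta\,\mathbb E\,h(\sigma(X,Y))-(n+1)\epsilon\le\rho_2+\epsilon .$$
So $\mathbb E\,h(\sigma(X,Y))\ge-2(n+2)\epsilon/\eta$ for every $Y$. By Definition 3(b),
$$\Pr\big([\star\in X]\ne L(w)\big)\le2(n+2)\Gamma'\epsilon/\eta=0.01.$$

Let $U=Qa_\star$. By (I3), $u^*\in[0.995U,1.01U]$ when $\star$ is built, and $u^*\in[0,0.01U]$ otherwise. The bounds on the Agent's expected utility follow. ∎

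**Corollary 1.** *The following hold for quantized games with two Designers and one Agent.*

1. *It is EXP-hard to decide whether merging the Designers into one profit-maximizing firm lowers the Agent's expected equilibrium utility by at least $0.97U$, or by at most $0.02U$.*
2. *Unless ${\rm PSPACE}={\rm EXP}$, no randomized algorithm using polynomial space and exponential time samples from an $\epsilon$-CCE, where $\epsilon$ is given in binary.*

*Proof.* For part 1, use the game of Lemma 5 with positive costs smaller than both $\epsilon$ and $\eta/(4Bn)$. The merged firm has revenue $1$ if it builds at every state with a positive prize, and at most $1-\eta/(4B)$ otherwise. It therefore builds at all these states. Data platforms would only add cost, so it builds none. The Agent then has utility at most $Q\le0.01U$, and we compare this with Theorem 1.

For part 2, one sample decides $L(w)$ with error at most $0.01$. The acceptance probability of such an algorithm can be computed in polynomial space. ∎

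Part 2 applies to learning. If both Designers have average regret at most $\epsilon$, then a uniformly random round of their play is a sample from an $\epsilon$-CCE. So unless ${\rm PSPACE}={\rm EXP}$, no learning rule for these games combines polynomial memory with average regret that decays as a fixed power of the number of rounds.

## 4 Flower Case: Pure Equilibria

**Theorem 2.** *Deciding whether a flower PDP game has a pure Nash equilibrium is $\Sigma_2^p$-complete. This holds even for exclusive games with two Designers, one Agent and positive costs.*

*Proof.* Profits are computable in polynomial time. We can therefore guess a profile and check all deviations, so the problem is in $\Sigma_2^p$.

We reduce from Generalized Subset Sum, which is $\Sigma_2^p$-complete [12]. Given integer vectors $\alpha,\beta$ and an integer $t$, it asks whether there is a binary vector $x$ such that $\alpha\cdot x+\beta\cdot y\ne t$ for all binary vectors $y$. By complementing variables and discarding trivial instances, we may assume that all numbers are nonnegative.

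Let $k\ge 1$ be the length of $\alpha$. Append $k$ zeros to $\alpha$, add $1$ to each of its $2k$ entries, and add $k$ to $t$. Delete the zero entries of $\beta$. Then append to $\beta$ a number larger than the sum of all entries of $\alpha$ and $\beta$, and add that number to $t$. Let $m$ be the new length of $\beta$. All entries are now positive, $\alpha([2k])\le t-1$, and the question has become:
$$\text{is there }X\subseteq[2k]\text{ with }|X|=k\text{ such that }\alpha(X)+\beta(Y)\ne t\text{ for all }Y\subseteq[m]\,?$$

Put $n=2k+m+2$, $W=t+\alpha([2k])+\beta([m])$ and $B=100n(W+1)$. Each of the following platforms has its own state.

| owner | platform | $z$ | $\phi$ | $r$ | cost |
|---|---|---|---|---|---|
| 1 | item $i\in[2k]$ | $1$ | $B\alpha_i$ | $1$ | $B/(2B+k)^2$ |
| 1 | anchor | $B$ | $t-\frac12$ | $B$ | $1/4$ |
| 2 | item $i\in[m]$ | $1$ | $B\beta_i$ | $0$ | $1/(2m)$ |
| 2 | entrant | $1$ | $t+\frac12$ | $4B$ | $3$ |

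*The Agent.* Let $X,Y$ be the sets of items built, and let $\sigma=\alpha(X)+\beta(Y)$. Utility never exceeds $W+1<B$, so all built items are adopted. These items, with or without the entrant, give utility within $1/4$ of $\sigma$.

The greedy algorithm of [1, §3] adds platforms in order of decreasing potential, as long as the potential exceeds the current utility. It therefore adopts a built entrant exactly when $\sigma\le t$, and a built anchor exactly when $\sigma\le t-1$.

*Designer 2.* If the anchor is not built, her unique best response is the entrant alone. Suppose that the anchor is built. If she builds the entrant and $\sigma=t$, her profit is at least $4B/(B+n)-3.5>0$. Every other nonempty strategy loses money, because either she has no revenue, or the anchor is adopted and the entrant earns at most $2$.

*Designer 1.* Suppose that $Y=\emptyset$. Without the anchor she earns at most $2k/B<1/12$. With the anchor alone she earns at least $B/(2B+1)-1/4\ge1/12$. So every best response contains the anchor. If Designer 2 builds nothing, the anchor together with $c$ items yields
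$$\frac{B+c}{2B+c}-\frac{cB}{(2B+k)^2}-\frac14 .$$
This is strictly concave in $c$ and has its maximum at $c=k$.

*Equilibria.* In a pure equilibrium the anchor is built. Otherwise Designer 2 builds only the entrant, and then Designer 1 deviates. The anchor is also adopted, since otherwise dropping it would save its cost and change nothing else. Hence $\sigma\le t-1$, so Designer 2 builds nothing, and so $|X|=k$.

Conversely, a profile of this form is an equilibrium exactly when Designer 2 has no strategy with positive profit. This happens exactly when no $Y$ gives $\sigma=t$. ∎

Large numbers are needed for this result. For quantized games, the best-response algorithm of [1] places the problem in NP.

## 5 An Algorithm for Exclusive Quantized Games

**Theorem 3.** *Consider exclusive quantized games with one Agent and a fixed number of Designers. In polynomial time one can minimize or maximize, over all $\epsilon$-CCEs, the probability that a given platform is built, the Agent's expected utility, or any Designer's expected profit. In particular, Prediction is solvable in polynomial time.*

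*Proof.* Number the candidate platforms $1,\dots,N$ by nonincreasing potential, and put $\phi_{N+1}=-\infty$. For a given profile, let $u_t$ be the utility of adopting all built platforms among the first $t$. The Agent's greedy algorithm stops at the first index $\tau$ with $u_\tau\ge\phi_{\tau+1}$. We may assume $\tau\ge1$, since otherwise $A/B\ge\phi_1$ and nothing is ever adopted.

If $u_t\ge\phi_{t+1}$, then $u_{t+1}\ge\phi_{t+1}\ge\phi_{t+2}$, because $u_{t+1}$ is a weighted average of $u_t$ and $\phi_{t+1}$. Therefore $\tau=t$ if and only if $u_{t-1}<\phi_t$ and $u_t\ge\phi_{t+1}$.

For Designer $i$, form a layered graph $G_i$. A vertex in layer $t$ records the sums of $z_j$, of $z_j\phi_j$ and of $r_j$ over her built platforms among the first $t$. An edge into layer $t$ records her decision on platform $t$, if it is hers. By quantization $G_i$ has polynomial size. Its paths from the root to the last layer are her strategies. The layerwise product $G$ of these graphs also has polynomial size, and its paths are the profiles.

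An edge of $G$ entering layer $t$ determines whether $\tau=t$. If so, it also determines all revenues and the Agent's utility. Thus each Designer's profit is a sum of edge weights along the path: we credit revenue on the edge where $\tau=t$, and charge each cost on the edge where that platform is built. The other objectives in the theorem are sums of edge weights too.

Every distribution over profiles induces a unit flow $f$ in $G$, and by path decomposition every unit flow arises in this way. All objectives are linear in $f$, including each expected profit $\pi_i(f)$.

For an edge $e$ of $G_i$, define $\omega_f(e)$ as follows. Draw an edge of $G$ in the same layer according to $f$, replace its $i$-th component by $e$, and take the expected weight for Designer $i$. This is linear in $f$. Her expected profit from deviating to a fixed path is the length of that path under $\omega_f$.

No deviation gains more than $\epsilon$ exactly when there are vertex labels $\ell_i$ satisfying
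$$\ell_i({\rm root})=0,\qquad\ell_i(v')\ge\ell_i(v)+\omega_f(v,v')\ \text{ on every edge},\qquad\ell_i(v)\le\pi_i(f)+\epsilon\ \text{ in the last layer}.$$
Together with the flow constraints, these form a linear program of polynomial size. ∎

## 6 Discussion and Future Work

Substitution makes the flower tractable for the Agent and for a single responding Designer, but it does not make the market predictable. Either rivalry within an activity or finely specified parameters is enough to simulate any exponential-time computation. Passing to weaker equilibrium notions does not help.

Theorem 1 concerns exact equilibria and those with exponentially small $\epsilon$. Some such restriction is necessary. Suppose that $\epsilon$ is at least an inverse polynomial fraction of the range of profits. Sampling from an exact equilibrium then gives an $\epsilon$-CCE of polynomial support, which can be guessed and checked in $\Sigma_2^p$. We do not know the exact complexity in that range. It is also open whether Theorem 1 survives when costs are bounded below by an inverse polynomial fraction of revenue.

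On the algorithmic side, Theorem 3 relies on a single ordering of the platforms by potential. It would be interesting to extend it to several Agent types who rank platforms differently. Finally, Corollary 1 shows that no efficiently checkable criterion captures exactly when competition benefits the Agent. Useful sufficient conditions remain to be found.

## Appendix A: Proofs for Section 3.1

*Proof of Lemma 2.* In a direct linear encoding of a computation, errors can double at each step. We use a low-degree encoding, in which they grow only linearly.

**A sequence of polynomials.** View a one-tape machine for $L$ as a cellular automaton with a fixed alphabet $\Sigma$ and a local rule $f:\Sigma^3\to\Sigma$. It runs for $2^m$ steps on a cyclic tape of $2^m$ cells, where $m={\rm poly}$. At the end, cell $0$ holds a special accepting symbol exactly when $w\in L$.

Put $d=3|\Sigma|m^2+m$. Let $N\ge(m+1)2^m$ be the least integer such that $N+1$ is a power of two. Let $\mathbb F$ be a field of characteristic two and size $F$, with $4dN\le F\le2^{\rm poly}$. Such a field is explicitly available, since $x^{2\cdot3^e}+x^{3^e}+1$ is irreducible over $\mathbb F_2$ for every $e\ge 0$ [13].

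Embed $\Sigma$ in $\mathbb F$ so that the blank is $0$ and the accepting symbol is $1$. Extend $f$ by interpolation to a polynomial of degree less than $|\Sigma|$ in each variable. Let $V_t:\mathbb F^m\to\mathbb F$ be the multilinear extension of the tape at time $t$. The polynomial $V_0$ can be evaluated in polynomial time, because only $|w|+O(1)$ cells are initially nonblank.

On $\{0,1\}^m$, the maps
$${\rm succ}(x)_i=x_i+\prod_{i'<i}x_{i'},\qquad{\rm pred}(x)_i=x_i+\prod_{i'<i}(1+x_{i'})$$
add and subtract one modulo $2^m$. Define
$$W_{t,0}(x)=f\big(V_t({\rm pred}(x)),V_t(x),V_t({\rm succ}(x))\big),$$
$$W_{t,i}(x)=(1-x_i)\,W_{t,i-1}(x|_{x_i=0})+x_i\,W_{t,i-1}(x|_{x_i=1})\qquad(1\le i\le m).$$
Each step of the second kind preserves the values on $\{0,1\}^m$, linearizes one more variable, and raises the total degree by at most one. Hence $W_{t,m}=V_{t+1}$, and all these polynomials have total degree at most $d$.

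List them in order as $P_0=V_0,P_1,\dots,P_N$, repeating the last one as needed. Then $P_N(0)=1$ exactly when $w\in L$. For $t\ge1$,
$$P_t(x)=\Phi\big(t,x,P_{t-1}(x^1),P_{t-1}(x^2),P_{t-1}(x^3)\big),$$
where the points $x^1,x^2,x^3$ are computable from $(t,x)$ in polynomial time, and $\Phi$ is computable in polynomial time.

**The columns.** A *node* is a pair $\nu=(t,x)$ with $0\le t\le N$ and $x\in\mathbb F^m$. Fix distinct $s_1,s_2,s_3\in\mathbb F$. For $t\ge1$, let $\gamma_\nu:\mathbb F\to\mathbb F^m$ be the curve of degree at most two that passes through $x^1,x^2,x^3$ at $s_1,s_2,s_3$.

A column is a triple $(\nu,\pi,\beta)$, where $\nu$ is a node, $\pi$ is a univariate polynomial over $\mathbb F$ of degree at most $2d$, and $\beta$ is a bit. The number of columns is a power of two. The *guess* of the column is $\beta$. Its *claim* is $P_0(x)$ if $t=0$, and $\Phi(t,x,\pi(s_1),\pi(s_2),\pi(s_3))$ otherwise.

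**The rows.** Write $\mu(\nu;\mathcal E)$ for the mass of the columns at node $\nu$ that satisfy the condition $\mathcal E$. For every node $\nu=(t,x)$ with $t\ge1$ and all $s,a\in\mathbb F$, include the equation
$$\mu\big(\nu;\ \pi(s)=a\big)-\mu\big((t-1,\gamma_\nu(s));\ {\rm claim}=a\big)=0.\tag{4}$$
For every node $\nu$ and bit $b$, include the equation
$$\mu(\nu;\ \beta=b)-\mu\big((N,0);\ [{\rm claim}=1]=b\big)=0.\tag{5}$$
All coefficients lie in $\{-1,0,1\}$ and are computable in polynomial time. Encode the rows as $k$-bit strings, and let unused strings name zero rows.

**Property (a).** Give every node the same mass. At a node $\nu=(t,x)$, place this mass on the column with $\beta=L(w)$ and $\pi=\pi_\nu^*$, where $\pi_\nu^*=P_{t-1}\circ\gamma_\nu$ for $t\ge1$ and $\pi_\nu^*=0$ for $t=0$. This column claims $P_t(x)$, so (4) and (5) hold.

**Property (b).** Let $\mu\ge0$ and $\epsilon=\|M\mu\|_\infty$. Define
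$$e_t=\max_x\ \mu\big((t,x);\ {\rm claim}\ne P_t(x)\big),$$
so that $e_0=0$.

Fix $\nu=(t,x)$ with $t\ge1$. A column with a false claim has $\pi\ne\pi^*_\nu$, and so $\pi$ differs from $\pi_\nu^*$ at no fewer than $F-2d$ points. For each $s$, summing (4) over $a\ne\pi^*_\nu(s)$ gives
$$\mu\big(\nu;\ \pi(s)\ne\pi_\nu^*(s)\big)\le e_{t-1}+F\epsilon .$$
Summing over $s$ gives $(F-2d)\,e_t\le F(e_{t-1}+F\epsilon)$. Since $(1-2d/F)^N\ge1-2dN/F\ge\frac12$, we obtain
$$e_N\le2NF\epsilon.$$

Now apply (5) with $b=1-L(w)$. At each node, the mass of columns with a wrong guess is at most $e_N+\epsilon$. So (b) holds with $\Gamma=(N+1)F^m(2NF+1)$. ∎

## Appendix B: Proofs for Sections 3.2 and 3.3

### B.1 Proof of Lemma 4

**The strategies.** Player 1 chooses values for the variables of $\Psi$, and two slack bits $s_t,s_t'$ for each clause $t$. Let $\ell_t$ be the number of true literals in clause $t$, and put
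$$c=\sum_t10^t(\ell_t+s_t+s'_t-3).$$
Each bracket lies in $[-3,2]$, so $c=0$ exactly when all brackets vanish. Call such a choice *legal*. Every legal choice satisfies $\Psi$, and every satisfying assignment extends to a legal choice. We read the bits in $I$ and $J$ as integers $i$ and $j$.

Player 2 chooses the bits of integers $i'\in[0,2^k)$, $j'\in[0,2^l)$ and $\tau\in\{0,1,2,3\}$. Let $\varsigma=(-1)^\tau$.

**The payoffs.** An illegal choice receives $-1$. A legal choice receives the following.

- For $\tau\in\{0,1\}$, it receives $\varsigma(m^+-m^-)$ if $i=i'$.
- For $\tau\in\{2,3\}$ and $j=j'$, it receives $\varsigma$ if $i=i'$, and $-\varsigma$ if $i-i'\in\{1,\,1-2^k\}$.
- In all other cases it receives $0$.

**The weights.** Consider the following affine function of the two players' bits:
$$\sigma_0=\Omega^6g+\Omega^4c+\Omega^3\tau+\Omega^2(i-i')+\Omega\,(m^+-m^-)+(j-j').$$
Here $\Omega$ is $1000$ times the sum of the absolute values of all coefficients and constants in the six displayed "digits".

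The digits are determined by $\sigma_0$, and the order of the values of $\sigma_0$ is the lexicographic order of their digit vectors. The payoff rule compares each digit with $O(1)$ constants. It consults a digit only when all more significant digits take one of $O(1)$ known values. Hence the payoff is a step function of $\sigma_0$ with $O(1)$ explicit jumps.

Complement each bit that has a negative coefficient, and discard each bit that has coefficient zero. Up to an additive constant, $\sigma_0$ becomes $a(X)+b(Y)$, with positive weights on disjoint sets. The bit $g$ has a positive coefficient that is more than $200$ times the sum of all other weights. We take it as $\star$.

**Correctness.** Let $\xi_{ij}$ be the total probability of the legal choices for $(i,j)$, and let $\iota$ be the probability of an illegal choice. Against any strategy of Player 2, the expected payoff is
$$-\iota+\varsigma\sum_jM_{i'j}\xi_{i'j}\qquad\text{or}\qquad-\iota+\varsigma\,(\xi_{i'j'}-\xi_{i'+1,j'}),$$
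with rows taken modulo $2^k$.

Taking $\xi_{ij}=2^{-k}\mu_j$, with $\mu$ from Lemma 2(a), proves property (a). For (b), suppose that a strategy guarantees $-\epsilon$. Using both signs shows that $\iota\le\epsilon$, and that each expression multiplying $\varsigma$ has absolute value at most $\epsilon$. The pairs $\{i',i'+1\}$ form a connected graph on the rows, so the derivation of (3) applies with $\kappa=\epsilon$. ∎

### B.2 Proof of Lemma 6

Let $\Delta_\tau=h(\tau-1)-h(\tau)$ for $1\le\tau\le S$. We create the following $n$ platforms, each at its own state, and put $B=n/\eta^2$.

- Each element has a data platform, with $z=r=1$ and potential equal to $B$ times its weight.
- Each Designer has a *base* platform, with $z=1$ and $\phi=S+1$. It has $r=1+B(\frac12+\eta h(S))$ for Designer 1 and $r=1+B(\frac12-\eta h(S))$ for Designer 2.
- Each $\tau$ with $\Delta_\tau\ne0$ has a *jump* platform, with $z=r=2\eta B|\Delta_\tau|$ and $\phi=\tau-\frac12$. It belongs to Designer 1 if $\Delta_\tau>0$, and to Designer 2 otherwise.

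The sum of all $z_j$ is at most $n+4\eta Bn\le5\eta nB$. All auxiliary potentials lie in $(0,S+1]$. So any adopted set whose data platforms have total weight $\sigma'$ has utility within $5\eta n(S+1)\le\frac14$ of $\sigma'$.

In particular $u^*<S+1\le B$. By Lemma 1, all built data and base platforms are adopted. Hence $|u^*-\sigma|\le\frac14$, which proves (I3) with $Q=1$. A built jump platform $\tau$ is adopted exactly when $\sigma<\tau$.

As before, let $N_i$ be the sum of $r_j$ over Designer $i$'s adopted platforms. We have $N_1+N_2\le D$, which proves (I1).

If all auxiliary platforms are built, then $N_1+N_2=D$ and
$$N_1-N_2=|X|-|Y|+2\eta B\Big(h(S)+\sum_{\tau>\sigma}\Delta_\tau\Big)=|X|-|Y|+2\eta B\,h(\sigma).$$
Since $B\le D\le(1+5\eta n)B$, the two revenues differ from $\frac12\pm\eta h(\sigma)$ by at most
$$\frac{n}{2B}+5n\eta^2\le6n\eta^2.$$
If one Designer omits auxiliary platforms, the other's $N_i$ is unchanged and $D$ does not increase. This proves (I2). ∎
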